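\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hol}{\mathfrak{hol}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Algebraicity of local CR automorphism groups]{On the algebraicity of
local CR automorphism groups and the algebraizability of tubes in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Gaussier and Merker: near the identity,
the automorphisms of a minimal, finitely nondegenerate, real algebraic generic
submanifold form an algebraic local Lie group. Commutators of CR flows produce
a finite holomorphic map, and averaging over its fibres recovers an
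automorphism from its jet. Their necessary condition for the algebraizability
of a tube then follows in a few lines, with no hypothesis on the automorphism
group of the tube.
\end{abstract}

\maketitle

\section{Introduction}

An analytic function is \emph{Nash}, or \emph{algebraic}, when it satisfies a
nontrivial polynomial relation with its variables. A germ of real analytic
submanifold of $\C^n$ is \emph{algebraic} when it has Nash defining functions,
and \emph{locally algebraizable} when it is biholomorphic to an algebraic germ.
Huang, Ji and Yau \cite{HJY} found a strongly pseudoconvex hypersurface which
is not locally algebraizable. Gaussier and Merker \cite{GM1,GM2} obtained an
obstruction for tubes of any codimension, by showing that the local
automorphism group of a minimal, finitely nondegenerate algebraic submanifold
is itself algebraic.

Their proof \cite[\S\S4--6]{GM2} expresses an automorphism $h$ through its jet
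at the origin, as Zaitsev \cite{Za} and Baouendi, Ebenfelt and Rothschild
\cite{BER99} had done for maps fixing a point. In these works one first
computes $h\circ\Gamma$, where $\Gamma$ is an iterated Segre map. The
difficulty is to remove $\Gamma$, which is singular at the origin. One uses the
minimality criterion of \cite{BER96} to get full generic rank, and finds Segre
chains that return to the origin with full rank (see \cite{BER03}). One then
either inverts $\Gamma$ away from the origin, controlling the domains involved,
or inverts it with a denominator which has to be eliminated afterwards.

This Note avoids those steps. A suitable Segre chain is a \emph{finite} germ
$\Gamma:(\C^n,0)\to(\C^n,0)$ (Lemma~\ref{finite}), so $h(t)$ is simply the mean
of $h\circ\Gamma$ over $\Gamma^{-1}(t)$. No result on Segre sets is used, and
the argument stays with germs at the origin. For tubes, we also dispense with
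the straightening of the group action in \cite[Proposition~1]{GM1}.

The other ingredients are known. Lemma~\ref{reflection} is the iterated
reflection identity of \cite{Za,BER99,GM2}, which goes back to Webster
\cite{We}; it is proved here by a single induction. Segre chains are written as
compositions of flows, following Merker \cite{Me}. Commutators of flows are the
classical tool for Chow's theorem (see \cite{Se} for a holomorphic version),
and smoothness by homogeneity is the usual argument for algebraic groups. We
have not found the finite Segre chain, or the averaging over its fibres, in
earlier work. Our jet order is in general larger than that of \cite{BER99}, but
it plays no role in the theorems below.

\section{Statement of the results}

Let $M=\{r(t,\bar t)=0\}$ be a generic real analytic submanifold of codimension
$d$ through $0\in\C^n$, with $r=(r_1,\dots,r_d)$ real. Split the coordinates as
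$t=(z,w)\in\C^{n-d}\times\C^d$ so that the matrix $r_w(0)$ is invertible, and
write $\tau=(\zeta,\xi)$ likewise. The complexification $\cM=\{r(t,\tau)=0\}$
carries the vector fields
\[
L_j=\partial_{z_j}-(r_w^{-1}r_{z_j})\cdot\partial_w,\qquad
\Lb_j=\partial_{\zeta_j}-(r_\xi^{-1}r_{\zeta_j})\cdot\partial_\xi,
\qquad 1\le j\le n-d.
\]
For $\tau=\bar t$ they are bases of the $(1,0)$ and $(0,1)$ fields of $M$. One
calls $M$ \emph{minimal} at $0$ if the orbit of $0$ under their real and
imaginary parts is a neighbourhood of $0$ in $M$, and \emph{finitely
nondegenerate} at $0$ if
\begin{equation}\label{nondeg}
\operatorname{span}\{(\Lb^\beta\nabla_t r_\nu)(0):
\beta\in\mathbb N^{n-d},\ 1\le\nu\le d\}=\C^n .
\end{equation}
Neither condition depends on the coordinates, the defining functions or the
bases.

Let $\Delta_\varepsilon$ be the polydisc of radius $\varepsilon$ centred at
$0$. A map $h$ on $\Delta_\varepsilon$ \emph{stabilizes} $M$ if
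$h(M\cap\Delta_\varepsilon)\subset M$. Let $\hol(M,0)$ be the real Lie algebra
of germs at $0$ of holomorphic vector fields whose real part is tangent to $M$.
A local Lie group is \emph{algebraic} if its multiplication and inversion are
Nash. The first result is \cite[Th\'eor\`eme~1]{GM1}.

\begin{theorem}\label{group}
Let $M$ be algebraic, generic, minimal and finitely nondegenerate at $0$. Then
$m=\dim_\R\hol(M,0)$ is finite. There are $\varepsilon_0>0$, a ball
$\mathcal U\subset\R^m$ centred at $0$, and a Nash map $H(t,e)=H_e(t)$ from
$\Delta_{\varepsilon_0}\times\mathcal U$ to $\C^n$ with $H_0=\id$, such that
the following hold whenever $0<\varepsilon'<\varepsilon<\varepsilon_0$.
\begin{itemize}
\item[\bf(a)] The pseudogroup $G_M$ of biholomorphisms defined on
$\Delta_\varepsilon$ and stabilizing $M$ is an algebraic local Lie group of
dimension $m$, parametrized near the identity by $e\mapsto H_e$.
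\item[\bf(b)] Every holomorphic $h:\Delta_{\varepsilon'}\to\Delta_\varepsilon$
which stabilizes $M$ and is close enough to the identity equals $H_e$ for a
unique $e$. The germ of $H$ can be constructed algorithmically from $r$.
\item[\bf(c)] The $H_e$ are algebraic biholomorphisms stabilizing $M$, and $H$
is an action of this algebraic local Lie group.
\end{itemize}
\end{theorem}

Now write $(z,w)=(x+iy,u+iv)$ and consider a real analytic tube
$M=\{v=\varphi(y)\}$, with $\varphi(0)=0$. Here \eqref{nondeg} says that some
map
\[
\psi(y)=\bigl(\partial^{\beta^1}\varphi_{\nu_1}(y),\dots,
\partial^{\beta^{n-d}}\varphi_{\nu_{n-d}}(y)\bigr),\qquad|\beta^l|\ge1,
\]
has rank $n-d$ at $0$. Fix any such $\psi$, and let $y=\psi'(y')$ be its local
inverse.

\begin{theorem}\label{tube}
If the tube $M$ is minimal, finitely nondegenerate and locally algebraizable at
$0$, then all the functions $\partial\psi'_j/\partial y'_l$ are algebraic.
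\end{theorem}

This is \cite[Th\'eor\`eme~2]{GM1}, without the assumption made there that
$G_M$ is commutative of dimension $n$. It can therefore be applied without
computing the symmetries of the tube. For the example
$\varphi(y)=\exp(e^y-1)-1$ of \cite{GM1}, algebraizability would make
$\varphi_{yy}=(1+e^y)\varphi_y$ algebraic in $\varphi_y$. Then $\exp(e^y)$
would be algebraic in $e^y$, which is false. We do not revisit the other
applications given in \cite{GM1}.

\section{Proof of Theorem \ref{group}}

Nash functions, real or holomorphic, are stable under arithmetic operations,
composition, differentiation and the implicit function theorem. We also use
three classical facts.
\begin{itemize}
\item[(F1)] The tangent space to an orbit of real analytic vector fields is
spanned by the values of these fields and of their iterated brackets \cite{Na}.
\item[(F2)] Let a holomorphic germ $\Gamma:(\C^n,0)\to(\C^n,0)$ have an
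isolated zero. For each small ball $\Omega$ centred at $0$, there is a polydisc
$D$ centred at $0$ such that $\Gamma:\Omega\cap\Gamma^{-1}(D)\to D$ is proper.
Outside a proper analytic subset of $D$, it is an unramified covering with a
finite number $N\ge1$ of sheets \cite[\S15.1]{Ru}.
\item[(F3)] Nash functions on connected open semialgebraic sets are
semialgebraic. A set defined from semialgebraic data by a first-order formula
is semialgebraic, and can be computed (Tarski--Seidenberg). A nonempty
semialgebraic set is a Nash submanifold near one of its points
\cite[Chapters 1, 2, 8, 9]{BCR}.
\end{itemize}

We fix a semialgebraic representative of $M$. We use $(t,\zeta)$ as coordinates
for the points $p=(t,\tau)$ of $\cM$, so that $\pi(p)=t$ is a surjective linear
map. The time $\sigma$ flow of $L_j$ adds $\sigma$ to $z_j$, fixes $\tau$ and
the other $z_i$, and determines $w$ by $r=0$. It is thus Nash in $(\sigma,p)$.
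So is the flow of $\Lb_j$, which fixes $t$. A \emph{chain} is the germ at
$(s,p)=(0,0)$ of a finite composition
\[
T_s(p)=\exp(\pm s_{i_q}X_q)\circ\dots\circ\exp(\pm s_{i_1}X_1)(p),
\]
where each $X_l$ is one of the $L_j$, $\Lb_j$. The same complex variable $s_i$
may occur several times. Chains are Nash and satisfy $T_0=\id$. Their
compositions and inverses are chains.

\subsection{A finite chain}

\begin{lemma}\label{finite}
There is a chain $T_s$, $s\in\C^n$, such that $\Gamma(s)=\pi(T_s(0))$ has an
isolated zero at $s=0$.
\end{lemma}

\begin{proof}
Suppose that two chains in one variable $\sigma$ have the form
$A=\id+\sigma^aU$ and $B=\id+\sigma^bV$, where $a,b\ge1$, $U|_{\sigma=0}=X$ and
$V|_{\sigma=0}=Y$. By Taylor's formula,
\[
B\circ A-A\circ B=\sigma^b(V\circ A-V)-\sigma^a(U\circ B-U)
=\sigma^{a+b}\bigl([X,Y]+O(\sigma)\bigr).
\]
Composing on the right with $(A\circ B)^{-1}=\id+O(\sigma)$ gives
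\[
B\circ A\circ B^{-1}\circ A^{-1}=\id+\sigma^{a+b}\bigl([X,Y]+O(\sigma)\bigr).
\]
Starting from the flows themselves, we obtain for each iterated bracket $Y$ of
length $a\ge1$ of the $L_j$, $\Lb_j$ a chain
$C_\sigma=\id+\sigma^a(Y+O(\sigma))$.

By minimality and (F1), these brackets span $\C\otimes T_0M=T_0\cM$ at $0$.
Choose $Y_1,\dots,Y_n$ among them so that the $\pi(Y_i(0))$ form a basis of
$\C^n$. Let $a_i$ be their lengths and $C^i$ their chains, and put
$T_s=C^n_{s_n}\circ\dots\circ C^1_{s_1}$. Adding the $n$ successive
displacements of the point $0$, we get
\[
\Gamma(s)=s_1^{a_1}W_1(s)+\dots+s_n^{a_n}W_n(s),\qquad W_i(0)=\pi(Y_i(0)),
\]
with $W_i$ holomorphic. For small $s$ the vectors $W_i(s)$ are independent, so
$\Gamma(s)=0$ forces $s=0$.
\end{proof}

For the sphere $\operatorname{Im}w=|z|^2$ in $\C^2$, the choice $Y_1=L_1$,
$Y_2=[\Lb_1,L_1]$ gives $\Gamma(s)=(s_1,2is_2^2)$.

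\subsection{Reflection along a chain}

Let $\cG$ be the set of germs $h$ at $0$ of biholomorphisms which send a
neighbourhood of $0$ in $M$ into $M$. We do not require $h(0)=0$. Put
$\bar h(\tau)=\overline{h(\bar\tau)}$. If $h\in\cG$ and $h(0)$ is near $0$,
complexification gives
\begin{equation}\label{basic}
r(h(t),\bar h(\tau))=0\qquad\text{for $(t,\tau)\in\cM$ near $0$.}
\end{equation}
Write $j^kh=(\partial^\alpha h)_{|\alpha|\le k}$ and $I=j^k\id(0)$. A germ
$\theta_h(s,p)$ at $(0,0)$, depending on $h$, will be called
\emph{jet-algebraic} if there are an integer $k$ and a holomorphic Nash germ
$\Psi$ at $(0,0,I,I)$, both independent of $h$, such that
\[
\theta_h(s,p)=\Psi\bigl(s,p,j^kh(t),j^k\bar h(\tau)\bigr)
\]
for every $h\in\cG$ with $j^kh(0)$ close enough to $I$. This is an equality of
germs, so its domain of validity may depend on $h$. Derivatives of
jet-algebraic germs are jet-algebraic, with a larger $k$.

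\begin{lemma}\label{reflection}
For every chain $T$, both components of $(f,g)=(h\times\bar h)(T_s(p))$ are
jet-algebraic.
\end{lemma}

\begin{proof}
We use induction on the number of flows. For the empty chain,
$(f,g)=(h(t),\bar h(\tau))$ and there is nothing to prove. Suppose that the
last flow applied in $T$ is that of some $L_i$. It fixes $\tau$, so deleting it
does not change $g$. Hence $g$ is jet-algebraic.

Let $K_j=(T_s)^*\Lb_j$. These are vector fields in $p$, with Nash coefficients
in $(s,p)$, and $K_j=\Lb_j$ for $s=0$. Since $\Lb_j$ annihilates $h(t)$, we
have $K_jf=0$. Treating $Z\in\C^n$ as a constant, we can write
\[
K^\beta\bigl[r_\nu(Z,g)\bigr]
=R_{\beta,\nu}\bigl(Z,s,p,j^kh(t),j^k\bar h(\tau)\bigr),
\]
where $k$ depends on $\beta$ and the Nash germ $R_{\beta,\nu}$ is independent
of $h$. By \eqref{basic}, $r_\nu(f,g)=0$. As $K_jf=0$, applying $K^\beta$ to
this identity shows that $Z=f$ solves $R_{\beta,\nu}=0$.

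Taking $h=\id$ and $s=0$, and using $\Lb_jt=0$, we find
\[
\nabla_ZR_{\beta,\nu}(0,0,0,I,I)=(\Lb^\beta\nabla_tr_\nu)(0).
\]
By \eqref{nondeg} and the implicit function theorem, some $n$ of the equations
$R_{\beta,\nu}=0$ have a unique solution $Z$ near $0$, which is a Nash function
of the other arguments. Since $f(0,0)=h(0)$ is near $0$, this solution is $f$.
So $f$ is jet-algebraic.

If the last flow is that of some $\Lb_i$, exchange the roles of $t$ and $\tau$
and use the complex conjugate of \eqref{nondeg}.
\end{proof}

\subsection{Averaging}

\begin{proposition}\label{param}
There are $k\ge1$, a polydisc $D$ centred at $0$, a ball $\Lambda$ centred at
$I$ in the space of $k$-jets, and a real Nash map $\Phi:D\times\Lambda\to\C^n$,
holomorphic in $t$, such that
\[
h(t)=\Phi(t,j^kh(0))\qquad\text{near $t=0$}
\]
for every $h\in\cG$ with $j^kh(0)\in\Lambda$.
\end{proposition}

\begin{proof}
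Apply Lemma~\ref{reflection} to the chain of Lemma~\ref{finite}, and set $p=0$.
We get a bounded holomorphic Nash map $\Theta$ on a product of balls
$\Omega\times\Lambda\times\Lambda$ such that
\begin{equation}\label{along}
h(\Gamma(s))=\Theta(s,\lambda,\bar\lambda)\qquad\text{near $s=0$,}
\end{equation}
whenever $h\in\cG$ and $\lambda=j^kh(0)\in\Lambda$. Shrink $\Omega$ so that $0$
is the only zero of $\Gamma$ on $\overline\Omega$, and take $D$ and $N$ from
(F2). For a regular value $t\in D$ of $\Gamma$, define
\begin{equation}\label{mean}
\widetilde\Phi(t,\lambda,\lambda')
=\frac1N\sum_{s\in\Omega,\ \Gamma(s)=t}\Theta(s,\lambda,\lambda').
\end{equation}
The local inverses of $\Gamma$ are Nash, so $\widetilde\Phi$ is locally
holomorphic and Nash. Being bounded, it extends holomorphically to
$D\times\Lambda\times\Lambda$ by Riemann's theorem. The extension is Nash,
because polynomial relations persist by the identity principle. Put
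$\Phi(t,\lambda)=\widetilde\Phi(t,\lambda,\bar\lambda)$.

Fix $h$ and $\lambda=j^kh(0)$. As $t\to0$, the whole fibre
$\Omega\cap\Gamma^{-1}(t)$ tends to $0$. For small regular $t$ and
$\lambda'=\bar\lambda$, each term of the sum \eqref{mean} therefore equals
$h(t)$, by \eqref{along}. By continuity, $\Phi(t,\lambda)=h(t)$ near $0$.
\end{proof}

Let $X\in\hol(M,0)$. The proposition applies to $\exp(\sigma X)$ for small real
$\sigma$, and the resulting identity holds on a fixed polydisc by analytic
continuation. Differentiating it at $\sigma=0$ gives
\begin{equation}\label{inf}
X(t)=d_\lambda\Phi(t,I)\cdot j^kX(0),
\end{equation}
where $d_\lambda$ is the real differential. In particular, \emph{every element
of $\hol(M,0)$ is Nash}.

\subsection{The local group}

Let $E=\{j^kh(0):h\in\cG\}$. Shrink $\Lambda$ so that its jets have invertible
linear part. By Proposition~\ref{param}, a jet $\lambda\in\Lambda$ lies in $E$
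if and only if $\Phi(\cdot,\lambda)$ has $k$-jet $\lambda$ at $0$ and sends a
neighbourhood of $0$ in $M$ into $M$. This is a first-order condition, so
$E\cap\Lambda$ is semialgebraic. It contains $I$. By (F3), $E$ is a Nash
submanifold near some point $j^kh_*(0)\in\Lambda$, with $h_*\in\cG$.

The germ $h_*$ is Nash, by Proposition~\ref{param}, and maps $(M,0)$ onto
$(M,h_*(0))$. Composing jets on the left with $h_*$ is thus a Nash
diffeomorphism from a neighbourhood of $I$ onto a neighbourhood of $j^kh_*(0)$.
It preserves $E$, and so does its inverse, which is composition with
$h_*^{-1}$. Hence $E$ is a Nash submanifold near $I$, of some dimension $m$.

Choose $m$ of the real coordinates of $\lambda-I$ which form a chart $\kappa$
of $E$ at $I$. Let $e\mapsto\lambda(e)$ be its inverse, on a small ball
$\mathcal U\subset\R^m$, and set
\[
H(t,e)=\Phi(t,\lambda(e)).
\]
Proposition~\ref{param} gives $H_0=\id$ and the following property.
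\begin{itemize}
\item[$(*)$] Each $H_e$ belongs to $\cG$ and has jet $\lambda(e)$. Each
$h\in\cG$ with $j^kh(0)$ near $I$ equals $H_e$ for exactly one $e$, namely
$e=\kappa(j^kh(0))$.
\end{itemize}
We now read off the assertions of Theorem~\ref{group}.

\smallskip
\emph{Dimension.} The linear map $X\mapsto j^kX(0)$ sends $\hol(M,0)$ into
$T_IE$, and is injective by \eqref{inf}. It is surjective, because the field
$\partial_{e_i}H(\cdot,0)$ lies in $\hol(M,0)$ and has jet
$\partial_{e_i}\lambda(0)$. So $m=\dim_\R\hol(M,0)$.

\smallskip
\emph{Domains.} Choose $\varepsilon_0$ so that $\Delta_{\varepsilon_0}\Subset D$
and $M\cap\Delta_{\varepsilon_0}$ lies in a connected open set
$M_0\Subset M\cap D$. After shrinking $\mathcal U$, each $H_e$ is $C^1$-close
to the identity on $\Delta_{\varepsilon_0}$, hence biholomorphic onto its
image. It stabilizes $M$, since $r(H_e,\overline{H_e})$ vanishes on $M_0$ by
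the identity principle.

Conversely, let $h$ be holomorphic on $\Delta_\delta$, with
$\delta<\varepsilon_0$, and stabilize $M$. If $h$ is close to the identity,
Cauchy's estimates show that $j^kh(0)$ is near $I$. Then $h\in\cG$, and $(*)$
gives a unique $e$, depending continuously on $h$, with $h=H_e$ on
$\Delta_\delta$. For $\delta=\varepsilon'$ this is the first assertion of (b).
For $\delta=\varepsilon$ it shows that $e\mapsto H_e$ is a homeomorphism onto a
neighbourhood of the identity in $G_M$.

\smallskip
\emph{Group law.} For small $e$ and $e'$, the maps $H_e\circ H_{e'}$ and
$H_e^{-1}$ are defined near $0$, are Nash in all variables, and belong to
$\cG$. For $H_e^{-1}$, this follows from the inverse function theorem applied
to $(t,e)\mapsto(H_e(t),e)$, both on $\C^n\times\R^m$ and on $M\times\R^m$. So
\[
\mu(e,e')=\kappa\bigl(j^k(H_e\circ H_{e'})(0)\bigr),\qquad
\iota(e)=\kappa\bigl(j^k(H_e^{-1})(0)\bigr)
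\]
are Nash, and $(*)$ gives $H_e\circ H_{e'}=H_{\mu(e,e')}$ and
$H_e^{-1}=H_{\iota(e)}$. By the uniqueness in $(*)$, the maps $\mu$ and $\iota$
inherit the group axioms from composition. This proves (a) and (c).

\smallskip
\emph{Constructibility.} The input is a semialgebraic description of $r$, with
exact arithmetic and sign tests on its coefficients. The brackets $Y_i$ of
Lemma~\ref{finite} and the $n$ pairs $(\beta,\nu)$ of Lemma~\ref{reflection}
are found by enumeration, which stops by the two hypotheses on $M$. Then
$\Gamma$ and $\Theta$ result from finitely many differentiations, compositions
and implicit functions. These operations are first-order definable. So are the
mean \eqref{mean} and its continuous extension, the sets $E\cap\Lambda$ and
$T_IE$, and the germ $\lambda(e)$. Suitable radii and the integer $N$ are found
by testing first-order conditions on successive candidates. Hence (F3) computes
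the graph of $H$ near the origin. This completes the proof of (b), and of
Theorem~\ref{group}. \qed

\section{Proof of Theorem \ref{tube}}

Let $F$ be a local biholomorphism fixing $0$ such that $M'=F(M)$ is algebraic.
Let $\mathcal A$ be the ring of germs $a\circ F$, where $a$ is a real-valued
Nash germ at $0\in\C^n=\R^{2n}$.

Real translations preserve the tube, so $X_j=F_*(\partial/\partial t_j)$
belongs to $\hol(M',0)$. Since $M'$ is minimal and finitely nondegenerate,
$X_j$ is Nash by \eqref{inf}. The derivatives of $F$ with respect to
$\operatorname{Re}t_j$ and $\operatorname{Im}t_j$ are $X_j\circ F$ and
$iX_j\circ F$. By the chain rule, $\mathcal A$ is stable under all real partial
derivatives.

Let $\mathcal B$ be the ring of restrictions to $M$ of elements of
$\mathcal A$, viewed as functions of $(x,y,u)$. Pulling back Nash defining
functions of $M'$ gives defining functions $\rho\in\mathcal A^d$ of $M$. The
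matrix $\rho_v(0)$ is invertible, because $M$ is the graph $v=\varphi(y)$.
Implicit differentiation gives
\[
\varphi_y=-(\rho_v^{-1}\rho_y)|_M,
\]
so the first derivatives of $\varphi$ lie in $\mathcal B$. For $b\in\mathcal A$
we have $\partial_{y_j}(b|_M)=b_{y_j}|_M+b_v|_M\cdot\varphi_{y_j}$. Thus
$\mathcal B$ is stable under each $\partial_{y_j}$, and it contains every
derivative of $\varphi$ of positive order.

In particular, $\psi(y)=P\circ F$ and $d\psi(y)=Q\circ F$ on $M$, where $P$ and
$Q$ are Nash maps on $M'$. As $\psi$ has rank $n-d$, the map
$P:M'\to\R^{n-d}$ is a submersion at $0$. It therefore has a local Nash section
$\gamma$ with $\gamma(\psi(0))=0$. The point $F^{-1}(\gamma(y'))$ of $M$ has
$y$-coordinate $\psi'(y')$, whence
\[
d\psi'(y')=\bigl(d\psi(\psi'(y'))\bigr)^{-1}=Q(\gamma(y'))^{-1}.
\]
The right-hand side is Nash in $y'$. \qed

\begin{thebibliography}{99}

\bibitem{BER96} Baouendi, M.S., Ebenfelt, P., Rothschild, L.P., Algebraicity of
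holomorphic mappings between real algebraic sets in $\C^n$, Acta Math. 177
(1996), 225--273.

\bibitem{BER99} Baouendi, M.S., Ebenfelt, P., Rothschild, L.P., Rational
dependence of smooth and analytic CR mappings on their jets, Math. Ann. 315
(1999), 205--249.

\bibitem{BER03} Baouendi, M.S., Ebenfelt, P., Rothschild, L.P., Dynamics of the
Segre varieties of a real submanifold in complex space, J. Algebraic Geom. 12
(2003), 81--106.

\bibitem{BCR} Bochnak, J., Coste, M., Roy, M.-F., Real algebraic geometry,
Springer, Berlin, 1998.

\bibitem{GM1} Gaussier, H., Merker, J., Sur l'alg\'ebrisabilit\'e locale de
sous-vari\'et\'es analytiques r\'eelles g\'en\'eriques de $\C^n$,
arXiv:math/0403275.

\bibitem{GM2} Gaussier, H., Merker, J., Nonalgebraizable real analytic tubes in
$\C^n$, Math. Z. 247 (2004), 337--383; arXiv:math/0404250.

\bibitem{HJY} Huang, X., Ji, S., Yau, S.S.T., An example of a real analytic
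strongly pseudoconvex hypersurface which is not holomorphically equivalent to
any algebraic hypersurface, Ark. Mat. 39 (2001), 75--93.

\bibitem{Me} Merker, J., On the partial algebraicity of holomorphic mappings
between real algebraic sets, arXiv:math/9906057.

\bibitem{Na} Nagano, T., Linear differential systems with singularities and an
application to transitive Lie algebras, J. Math. Soc. Japan 18 (1966),
398--404.

\bibitem{Ru} Rudin, W., Function theory in the unit ball of $\C^n$, Springer,
New York, 1980.

\bibitem{Se} Seo, A., A Kobayashi pseudo-distance for holomorphic bracket
generating distributions, arXiv:1701.04610.

\bibitem{We} Webster, S.M., On the mapping problem for algebraic real
hypersurfaces, Invent. Math. 43 (1977), 53--68.

\bibitem{Za} Zaitsev, D., Germs of local automorphisms of real-analytic CR
structures and analytic dependence on $k$-jets, Math. Res. Lett. 4 (1997),
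823--842.

\end{thebibliography}
\end{document}
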